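\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Mc}{\mathcal{M}_c}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dn}{\partial_{\mathbf n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{argmin}

\title[Pointwise comparison for the JKO scheme]{A pointwise comparison between the JKO scheme and the porous-medium equation in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We prove that the $k$-th iterate of the JKO scheme for the porous-medium equation lies pointwise between two exact solutions, whose initial data are the given one divided and multiplied by $1+Ck^{-\gamma}$. The constants depend only on the dimension and on the exponent of the equation: they are the same for all convex domains, all initial measures and all time steps. The Harnack inequality, the smoothing effects and the mollified Aronson-B\'enilan estimate then pass to the scheme with asymptotically sharp constants, and the discrete free boundary is trapped between two exact ones. We also show that in dimension $d\geq 2$ the uniform rate cannot be of first order.
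\end{abstract}

\maketitle

\section{Introduction}

We study the JKO discretization of the porous-medium equation
\begin{equation*}
    \partial_t\rho=\Delta\rho^m,\qquad m>1,
\end{equation*}
on an open convex set $\Omega\subset\R^d$, bounded or not, with no flux through the boundary. The diffusion degenerates where $\rho$ vanishes, so that solutions have a free boundary. It may stay at rest for some time, collide with itself, or close a hole with infinite speed; see \cite{Vaz}. We write $S_t[\mu]$ for the solution at time $t$ starting from a measure $\mu$.

After \cite{JKO,Otto,AGS}, this equation is known to be the Wasserstein gradient flow of $\En[\rho]=\frac1{m-1}\int_\Omega\rho^m$. The JKO scheme with time step $\tau$ is the corresponding implicit Euler method: $\rho_0=\mu$ and
\begin{equation*}
    \rho_k=Q_\tau[\rho_{k-1}]:=\argmin_\rho\ \En[\rho]+\frac1{2\tau}W_2^2(\rho,\rho_{k-1}).
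\end{equation*}
Much work has gone into finding which properties of the equation are shared by the scheme, uniformly in $\tau$. For this and related equations, one knows comparison and $L^1$-contraction principles \cite{AKY,JKT,LS}, BV and Sobolev bounds \cite{DMSV,DMS}, discrete Barenblatt solutions \cite{CC}, and strong convergence in integral norms \cite{ST,LM}.

The pointwise theory of the equation rests on the Aronson-B\'enilan estimate \cite{AB} for the pressure $P=\frac m{m-1}S_t[\mu]^{m-1}$:
\begin{equation}\label{eq:AB}
    \Delta P\geq-\frac{d\beta}{t},\qquad \beta:=\frac1{d(m-1)+2}.
\end{equation}
It leads to the sharp smoothing effect, to the Harnack inequality, and to the control of the free boundary \cite{CF}. For linear diffusion on the torus, its analogue in the JKO scheme is due to Lee \cite{Lee} and Coudreuse \cite{Cou1}. Coudreuse \cite{Cou2} then proved a discrete form of \eqref{eq:AB} by a maximum principle for the Jacobian of the transport map. That argument needs $d\leq2$ and a torus or a domain with flat orthogonal faces, and it leaves higher dimensions and other domains open. For a one-dimensional particle scheme, see \cite{DFM}.

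Our purpose is to recover this pointwise theory in the scheme, in every dimension and on every convex domain. We do so by trapping each iterate between two exact solutions, which both satisfy \eqref{eq:AB}.

\subsection{Main Result}

Let $t_k=k\tau$, and let $p_k=\frac m{m-1}\rho_k^{m-1}$ be the discrete pressure.

\begin{theorem}[Pointwise comparison]\label{thm:main}
    Let $d\geq1$ and $m>1$. There exist $C,\gamma,k_0>0$, depending only on $d$ and $m$, such that for every open convex $\Omega\subset\R^d$, every $\mu\in\mathcal P_2(\overline\Omega)$, every $\tau>0$ and every $k\geq k_0$,
    \begin{equation}\label{eq:main}
        S_{t_k}[\mu/\lambda_k]\ \leq\ \rho_k\ \leq\ S_{t_k}[\lambda_k\mu]\quad\text{a.e. in }\Omega,\qquad\lambda_k:=1+Ck^{-\gamma}.
    \end{equation}
\end{theorem}

There is no additive error in \eqref{eq:main}, so it remains informative where the density is small or zero. Nothing is assumed on the regularity of $\mu$, of $\partial\Omega$, or of the free boundary. Any bound on a quantity which is monotone in the density therefore passes from the equation to the scheme. Here are some instances.

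\begin{corollary}[Estimates inherited by the scheme]\label{cor:main}
    In the setting of Theorem \ref{thm:main}, let $\vartheta_k=\lambda_k^{m-1}$.
    \begin{enumerate}
        \item \emph{Free boundary:} $\supp S_{t_k/\vartheta_k}[\mu]\subset\supp\rho_k\subset\supp S_{\vartheta_kt_k}[\mu]$.
        \item \emph{Uniform strong convergence:} $\|\rho_k-S_{t_k}[\mu]\|_{L^1}\leq2Ck^{-\gamma}$.
        \item \emph{Harnack inequality:} if $j,k\geq k_0$ and $s:=\vartheta_jt_j<t:=t_k/\vartheta_k$, then for a.e. $x,y\in\Omega$
        \begin{equation*}
            p_j(x)\leq\vartheta_j\Big(\frac ts\Big)^{1-2\beta}\Big(\vartheta_kp_k(y)+\frac{|x-y|^2}{4(t-s)}\Big).
        \end{equation*}
    \end{enumerate}
    If $\Omega=\R^d$, there are also $C',\gamma'>0$, depending only on $d,m$, such that:
    \begin{enumerate}\setcounter{enumi}{3}
        \item \emph{Smoothing effects:} $\|\rho_k\|_{L^q}\leq\lambda_k\|S_{t_k}[\delta_0]\|_{L^q}$ for all $1\leq q\leq\infty$.
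        \item \emph{Aronson-B\'enilan estimate:} $\|p_k-P(\cdot,t_k)\|_{L^\infty}\leq C'k^{-3\gamma'}t_k^{2\beta-1}$, and the standard mollifier $\zeta_r$ of any radius $r\geq k^{-\gamma'}t_k^\beta$ satisfies
        \begin{equation*}
            \Delta(\zeta_r*p_k)\geq-(1+C'k^{-\gamma'})\frac{d\beta}{t_k}.
        \end{equation*}
    \end{enumerate}
\end{corollary}

By (1), the times at which the support reaches a given point, or starts to move, are computed by the scheme with an algebraic rate. Error bounds for numerical interfaces are classical for one-dimensional finite differences \cite{DH}. For the JKO scheme with degenerate diffusion we know of no earlier pointwise or free-boundary error bound; the general theory \cite{AGS} measures the error in $W_2$.

One might hope for $\gamma=1$, the formal order of the scheme. In fact $\gamma$ has to tend to zero as $d(m-1)\to\infty$ with $d\geq2$.

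\begin{proposition}[Obstruction on the rate]\label{prop:rate}
    Let $\Omega=\R^d$, $d\geq2$ and $\tau=1$. There is a compactly supported probability measure $\mu$ such that $\liminf_k k^{2\beta}\|\rho_k-S_k[\mu]\|_{L^1}>0$. In particular $\gamma\leq2\beta<1$ in Theorem \ref{thm:main}.
\end{proposition}

We do not determine the best $\gamma$, and we do not treat $m\leq1$. Point (5) holds above a scale which vanishes with $\tau$; we do not prove the unmollified Jacobian inequality of \cite{Cou2} in dimension $d\geq3$.

The proof has two main ingredients. The first is a dissipation inequality for one step of the scheme, relative to explicit solutions with quadratic pressure. It controls the defect $(\bar\rho-\rho)_+$ as well as the excess $(\rho-\bar\rho)_+$, although the defect is not displacement convex. A De Giorgi iteration then turns $L^1$ errors into pointwise errors of either sign. The second is a localization across scales, in the growth class of B\'enilan, Crandall and Pierre \cite{BCP}. It makes the error at a point proportional to the value of the solution at that point.

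\subsection{Structure of the paper}

\begin{itemize}
    \item Section \ref{sec:prelim} collects facts on the continuous flow, and an isoperimetric lemma.
    \item Section \ref{sec:JKO} describes one step of the scheme and gives weighted $L^1$ estimates.
    \item Section \ref{sec:DG} contains the dissipation inequality and the De Giorgi iteration.
    \item Section \ref{sec:bounds} derives local upper bounds and an integral error estimate.
    \item Section \ref{sec:proof} proves the three statements above.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and scaling}

Constants depend only on $d$ and $m$ unless stated otherwise, and $C$ may change from line to line. We set $\sigma=\frac1{m-1}$, and $\varrho(p)=(\frac{m-1}mp_+)^\sigma$ is the density with pressure $p$. We identify a density with the measure it defines. The set of finite nonnegative measures with compact support in $\overline\Omega$ is denoted by $\Mc$, and $W_2$ is defined between measures of equal mass, without normalization. The outer normal to $\Omega$ is $\mathbf n$, balls are open, and $\jp x=(1+|x|^2)^{1/2}$.

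We assume $0\in\Omega$ and put
\begin{equation*}
    V(r)=|\Omega\cap B_r|,\qquad\|\mu\|_*=\sup_{r\geq1}\frac{\mu(B_r)}{r^{2\sigma}V(r)}.
\end{equation*}
We use freely that, by convexity,
\begin{equation}\label{eq:doubling}
    |\Omega\cap B_r(x)|\geq(r/R)^d\,|\Omega\cap B_R(x)|\qquad(x\in\overline\Omega,\ r\leq R).
\end{equation}
For $M,r>0$, both the equation and the scheme are invariant under
\begin{equation}\label{eq:scaling}
    \hat p(\xi)=\frac{p(x_0+r\xi)}M,\qquad(\hat t,\hat\tau)=\frac M{r^2}(t,\tau),\qquad\hat\Omega=\frac{\Omega-x_0}r,
\end{equation}
with $\hat\mu(E)=M^{-\sigma}r^{-d}\mu(x_0+rE)$. Using a statement \emph{at scale $r$} means applying it after \eqref{eq:scaling} with $x_0=0$ and $M=r^2$. This leaves $t$ and $\tau$ unchanged, and does not increase $\|\cdot\|_*$ when $r\geq1$. Another case of \eqref{eq:scaling} is
\begin{equation}\label{eq:amplitude}
    S_t[\lambda\mu]=\lambda\,S_{\lambda^{m-1}t}[\mu].
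\end{equation}

\subsection{The gradient flow}

On measures supported in $\overline\Omega$, the energy $\En$ is convex along generalized geodesics. We take the following consequences from \cite[Chapters 3, 4 and 11]{AGS}; by \eqref{eq:scaling} they hold for any total mass. The map $Q_\tau$ is well defined and continuous for $W_2$, the semigroup $S_t$ is a $W_2$-contraction, and $Q_{t/k}^k[\mu]\to S_t[\mu]$. The curve $\rho=S_t[\mu]$ has $\rho^m\in L^1_{\rm loc}((0,\infty);W^{1,1}(\Omega))$ and solves the Neumann problem weakly. The sequence $W_2(\rho_k,\rho_{k-1})$ is nonincreasing, and
\begin{gather}
    \sum_{k>j}W_2^2(\rho_k,\rho_{k-1})\leq2\tau\,\En[\rho_j],\label{eq:energy}\\
    W_2^2(Q_\tau^k[\nu],S_{k\tau}[\nu])\leq\tau\,\En[\nu],\qquad W_2^2(S_\tau[\nu],\nu)\leq\tau\,\En[\nu].\label{eq:AGS}
\end{gather}
The first bound in \eqref{eq:AGS} is in \cite[Theorem 4.0.4]{AGS}, and the second follows from the energy identity. We also need Loeper's inequality (\cite{Loe}, \cite[Section 5.5]{San}): if $\rho,\rho'\leq K$ have the same mass and $f\in H^1(\Omega)$, then
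\begin{equation}\label{eq:Loeper}
    \int_\Omega f(\rho-\rho')\leq\sqrt K\,\|\nabla f\|_{L^2(\Omega)}W_2(\rho,\rho').
\end{equation}

\subsection{Consequences of the Aronson-B\'enilan estimate}

The next two bounds are classical in $\R^d$, the second being due to Aronson and Caffarelli \cite{AC}. We check that they are uniform over convex domains, treating the boundary as in \cite{LY}.

\begin{lemma}[Harnack inequalities]\label{lem:Harnack}
    The pressure $P$ of $S_t[\mu]$ is continuous in $\Omega\times(0,\infty)$, and
    \begin{equation}\label{eq:Harnack}
        P(x,s)\leq\Big(\frac ts\Big)^{1-2\beta}\Big(P(y,t)+\frac{|x-y|^2}{4(t-s)}\Big)\qquad(x,y\in\Omega,\ 0<s<t).
    \end{equation}
    Moreover, if $P(0,t)\leq r^2$ for some $t\in[1,2]$ and $r>0$, then $\mu(B_r)\leq Cr^{2\sigma}V(r)$.
\end{lemma}

\begin{proof}
    Let first $\Omega$ be smooth and bounded, and $\mu$ smooth and positive. From $\partial_tP=(m-1)P\Delta P+|\nabla P|^2$, the function $Z=\Delta P$ satisfies
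    \begin{equation*}
        \partial_tZ\geq(m-1)P\Delta Z+2m\nabla P\cdot\nabla Z+Z^2/(d\beta).
    \end{equation*}
    On the boundary, $(m-1)P\,\dn Z=-\dn|\nabla P|^2\geq0$ by convexity. The maximum principle gives \eqref{eq:AB}, that is $\partial_tP\geq|\nabla P|^2-(1-2\beta)P/t$. Integrating along the segment from $(x,s)$ to $(y,t)$ gives \eqref{eq:Harnack}.

    In general we exhaust $\Omega$ by smooth bounded convex sets and approximate $\mu$ in $W_2$. The energies $\Gamma$-converge, so the flows converge \cite[Theorem 11.2.1]{AGS}. Read as an inequality between a supremum and an infimum of densities over two small balls, \eqref{eq:Harnack} is stable under weak convergence. The limit is thus a locally bounded solution, hence continuous \cite{DF}.

    For the last claim take $r=1$ by scaling, and let $\phi_0=\jp x^{-d-2\sigma-1}$. By \eqref{eq:Harnack}, $P(x,s)\leq Cs^{2\beta-1}\jp x^2$ for $s\leq\frac12$. As $\dn\phi_0\leq0$, the density $\rho=S_s[\mu]$ satisfies
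    \begin{equation*}
        \frac d{ds}\int_\Omega\phi_0\rho\geq\int_\Omega\rho^m\Delta\phi_0\geq-Cs^{2\beta-1}\int_\Omega\phi_0\rho.
    \end{equation*}
    Hence $\int\phi_0\,d\mu\leq C\int_\Omega\phi_0S_{1/2}[\mu]\leq C\int_\Omega\jp x^{-d-1}\leq CV(1)$.
\end{proof}

\subsection{An isoperimetric lemma}

The dissipation of the scheme will appear as the gap between a function and its Hopf-Lax transform. As in \cite{BGL}, such a gap plays the role of a Dirichlet integral. We need the following version of De Giorgi's lemma.

\begin{lemma}[Isoperimetry for the Hopf-Lax gap]\label{lem:iso}
    Let $K$ be open and convex with diameter at most $6$. Let $z,\tilde z$ be continuous on $K$, with $\tilde z(y)\leq z(x)+|x-y|^2/\tau$ for all $x,y\in K$. Fix a sign, and define $f(s)\geq0$ by $f(s)^d=|\{\pm(z-s)>0\}|/|K|$. Let $c\in\R$ and $H>0$ be such that
    \begin{equation*}
        f_0:=f(c)\leq\tfrac12,\qquad f_1:=f(c\pm H)\geq\sqrt{\tau H}.
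    \end{equation*}
    Then, if $I$ is the interval between $c$ and $c\pm H$,
    \begin{equation*}
        f_1^d\leq\frac{Cf_0^2}{\tau H^2}\int_I\frac{|\{\tilde z<s<z\}|}{|K|}\,ds.
    \end{equation*}
\end{lemma}

\begin{proof}
    Define $g$ as $f$, with $\tilde z\leq z$ in place of $z$. Let $s\in I$, $0<\delta\leq H/2$ and $t=\sqrt{\tau\delta}/6$. For a nonempty $A\subset K$, the set $(1-t)A+tK$ lies in $K$, within distance $\sqrt{\tau\delta}$ of $A$. It is thus contained in $\{z>s\}$ if $A=\{\tilde z>s+\delta\}$, and in $\{\tilde z<s+\delta\}$ if $A=\{z<s\}$. Since $f_0\leq\frac12$, the Brunn-Minkowski inequality gives
    \begin{equation*}
        \pm\big(f(s)-g(s+\delta)\big)\geq t/2.
    \end{equation*}
    (For the sign $+$ the set $A$ may be empty, and then this follows from $f(s)\geq f_1$.) We integrate over those $s\in I$ with $s+\delta\in I$. The smaller of $f$ and $g$ is at most $f_0$ on $I$, so
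    \begin{equation*}
        \int_I|f-g|\geq\frac{H\sqrt{\tau\delta}}{24}-\delta f_0.
    \end{equation*}
    The choice $\sqrt\delta=H\sqrt\tau/(48f_0)$ is admissible, and makes the right-hand side equal to $\tau H^2/(48^2f_0)$. For a.e. $s\in I$ the integrand in the statement is $|f^d-g^d|\geq f_1^{d-1}|f-g|$. We conclude using $f_1\leq f_0$.
\end{proof}

\section{The JKO Scheme}\label{sec:JKO}

\subsection{Optimality conditions and comparison}

The following facts are known, see \cite{San,AKY,JKT,LS}. We recall the argument in order to cover measures and unbounded domains.

\begin{proposition}[One step of the scheme]\label{prop:step}
    Let $\mu\in\Mc$ and $\rho=Q_\tau[\mu]$. The pressure $p$ of $\rho$ is Lipschitz with compact support, and $u=\frac12|x|^2+\tau p$ is convex on $\overline\Omega$. The map $T=\nabla u$ takes values in $\overline\Omega$ and is the optimal map from $\rho$ to $\mu$. It satisfies
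    \begin{equation}\label{eq:displacement}
        |T(x)-x|^2\leq2\tau\,p(T(x))\quad\text{for a.e. }x\in\Omega.
    \end{equation}
    If $\mu'\leq\mu$, then $Q_\tau[\mu']\leq Q_\tau[\mu]$ and $S_t[\mu']\leq S_t[\mu]$.
\end{proposition}

\begin{proof}
    For bounded $\Omega$, the optimality condition (\cite[Section 7.4.1]{San}, \cite[Section 3]{Cou2}) reads
    \begin{equation}\label{eq:optimality}
        \tau p(x)=\max_{y\in\supp\mu}\big[\varphi(y)-\tfrac12|x-y|^2\big]_+,
    \end{equation}
    with $\varphi$ a Kantorovich potential. For unbounded $\Omega$ we apply this on $\Omega\cap B_R$. The mass constraint bounds $\max_{\supp\mu}\varphi$ uniformly in $R$, so the minimizers are supported in a fixed ball. They are thus independent of large $R$, and by density they solve the problem on $\Omega$. The properties of $p$, $u$ and $T$ follow from \eqref{eq:optimality}, and \eqref{eq:displacement} from $u(T)\geq u(x)+T\cdot(T-x)$.

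    For the comparison, denote by primes the objects attached to $\mu'$. Let $E=\{u'>u\}$, and let $F$ be the set of all $y$ such that
    \begin{equation*}
        \sup_{x\in\Omega\setminus E}\big(x\cdot y-u(x)\big)<\sup_{x\in\Omega}\big(x\cdot y-u(x)\big).
    \end{equation*}
    Then $T'(E)\subset F$ and $T^{-1}(F)\subset E$, so $\rho'(E)\leq\mu'(F)\leq\mu(F)\leq\rho(E)$. As $\rho'>\rho$ on $E$, this set is negligible. The claim for $S_t$ follows by iterating and letting $\tau\to0$.
\end{proof}

\subsection{Weighted estimates}

We need a weight comparable to $\phi_0$ whose normal derivative has the opposite sign. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Define
\begin{equation*}
    \psi(x)=\int_\Omega\chi\Big(\frac{|x-y|}{\jp y}\Big)\frac{\jp y^2}{V(\jp y)}\,dy,\qquad\phi=\psi^{-(d+2\sigma+1)/2},\qquad\omega=\jp x^{-2}\phi_0.
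\end{equation*}
Only points with $\frac23\jp x\leq\jp y\leq2\jp x$ contribute, and the cutoff equals $1$ when $|x-y|\leq\jp x/5$. By \eqref{eq:doubling}, $\psi$ is comparable to $\jp x^2$ on $\overline\Omega$, with $|\nabla\psi|\leq C\jp x$ and $|D^2\psi|\leq C$. So $\phi$ is comparable to $\phi_0$, and $|D^2\phi|\leq C\omega$. Moreover $\nabla\psi(x)$ is a nonnegative combination of vectors $y-x$ with $y\in\Omega$, whence $\dn\phi\geq0$. For every Lipschitz $F\geq0$ with compact support in $\overline\Omega$ we obtain
\begin{equation}\label{eq:weight}
    -\int_\Omega\nabla\phi\cdot\nabla F\leq C\int_\Omega\omega F.
\end{equation}
Summing over dyadic shells also gives, for $L\geq1$,
\begin{equation}\label{eq:tail}
    \int\phi\,d\mu\leq C\|\mu\|_*V(1),\qquad\int_{|x|\geq L}\phi\,d\mu\leq\frac CL\|\mu\|_*V(1).
\end{equation}

\begin{proposition}[Weighted stability]\label{prop:weighted}
    There is $\eta_0>0$ with the following property. Let $\mu'\leq\mu$ in $\Mc$ have iterates $\rho_k'$ and $\rho_k$. Suppose that $p_k\leq A_k\jp x^2$ and $\tau A_k\leq\eta\leq\eta_0$ for $1\leq k\leq n$, and set $\Sigma=\sum_{k=1}^n\tau A_k$. Then
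    \begin{align}
        \int\phi\rho_n&\leq e^{C\Sigma}\int\phi\,d\mu,\label{eq:mass}\\
        \int\phi(\rho_n-\rho_n')&\leq e^{C\Sigma}\Big(\int\phi\,d(\mu-\mu')+C\eta\int\phi\,d\mu\Big).\label{eq:difference}
    \end{align}
\end{proposition}

\begin{proof}
    Let $T_k=x+\tau\nabla p_k$ and $R_k=\int\omega|T_k-x|^2\rho_k$.
    \begin{itemize}
        \item \textbf{Step 1: Weak formulation.} By \eqref{eq:displacement}, $|T_k-x|\leq C\sqrt{\tau A_k}\jp x\leq\jp x/2$. Hence $R_k\leq C\tau A_k\int\phi\rho_k$, and a Taylor expansion of $\phi(T_k)$ gives
        \begin{equation}\label{eq:weak}
            \Big|\int\phi\,d(\rho_k-\rho_{k-1})+\tau\int\nabla\phi\cdot\nabla\rho_k^m\Big|\leq CR_k.
        \end{equation}
        With \eqref{eq:weight} we get $(1-C\tau A_k)\int\phi\rho_k\leq\int\phi\,d\rho_{k-1}$, which proves \eqref{eq:mass}. Since $p_k'\leq p_k$, \eqref{eq:weak} also holds for $\rho_k'$. We subtract, and use \eqref{eq:weight} with $F=\rho_k^m-(\rho_k')^m\leq CA_k\jp x^2(\rho_k-\rho_k')$:
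        \begin{equation*}
            (1-C\tau A_k)\int\phi(\rho_k-\rho_k')\leq\int\phi\,d(\rho_{k-1}-\rho_{k-1}')+C(R_k+R_k').
        \end{equation*}
        It remains to show $\sum_kR_k\leq C\eta e^{C\Sigma}\int\phi\,d\mu$, the proof for $R_k'$ being the same.

        \item \textbf{Step 2: Integration by parts.} Let $\Delta p_k$ denote the Laplacian in the sense of Alexandrov. For $0<s<1$, the map $x+s\tau\nabla p_k$ is injective with values in $\overline\Omega$. For $F$ as in \eqref{eq:weight}, the area formula yields
        \begin{equation*}
            \int_\Omega F(x+s\tau\nabla p_k)\det(\mathrm I+s\tau D^2p_k)\leq\int_\Omega F.
        \end{equation*}
        The determinant is at least $(1-s)^d$, so Fatou's lemma applies to the difference quotients as $s\to0$. It gives $-\int F\Delta p_k\geq\int\nabla F\cdot\nabla p_k$.

        \item \textbf{Step 3: Weighted energy.} For $k\geq2$ we have $\rho_k=\rho_{k-1}(T_k)J$ a.e. on $\{\rho_k>0\}$ \cite{McC}, where $J=\det(\mathrm I+\tau D^2p_k)\leq e^{\tau\Delta p_k}$. Also $\omega(T_k)\geq\omega\,e^{-C\tau|\nabla p_k|/\jp x}$. Therefore
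        \begin{equation*}
            \int\omega\rho_{k-1}^m=\int\omega(T_k)J^{1-m}\rho_k^m\geq\int\omega\rho_k^m\Big(1-(m-1)\tau\Delta p_k-\frac{C\tau|\nabla p_k|}{\jp x}\Big).
        \end{equation*}
        We apply Step 2 to $F=\omega\rho_k^m$. Using $\nabla\rho_k^m=\rho_k\nabla p_k$, the bound $\rho_k^m\leq CA_k\jp x^2\rho_k$ and Young's inequality, we find
        \begin{equation*}
            R_k\leq\frac{2\tau}{m-1}\int\omega(\rho_{k-1}^m-\rho_k^m)+C\tau^2A_k^2\int\phi\rho_k.
        \end{equation*}
        Finally $R_1+\tau\int\omega\rho_1^m\leq C\eta\int\phi\rho_1$. Summing over $k$ and using \eqref{eq:mass} concludes.\qedhere
    \end{itemize}
\end{proof}

\section{One-Step Dissipation and De Giorgi iteration}\label{sec:DG}

In this section $\rho_0,\dots,\rho_n$, with $n\geq0$, are consecutive iterates, and we assume that $\rho_0$ itself belongs to $Q_\tau[\Mc]$. We also assume $\theta:=(n+1)\tau\leq\theta_0$, for a small constant $\theta_0$.

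\subsection{Comparison with quadratic pressures}

Fix $a\in[-8,8]$. Starting from $a_n=a$ and $b_n=1$, define backwards
\begin{equation*}
    \Lambda_k=1+\tau a_k,\qquad a_{k-1}=\Lambda_k^{-1/\beta}a_k,\qquad b_{k-1}=\Lambda_k^{-d(m-1)}b_k.
\end{equation*}
Then $\Lambda_k$, $b_k$ and (if $a\neq0$) $a_k/a$ are $1+O(\theta)$, and we may assume that they lie in $[\frac34,\frac54]$. For a level $c$, put
\begin{equation*}
    \bar p_{k,c}(x)=cb_k+\tfrac12a_k|x|^2,\qquad\bar\rho_{k,c}=\varrho(\bar p_{k,c}).
\end{equation*}
For $a<0$ these are the discrete Barenblatt solutions of \cite{CC}. The recursion is chosen so that $\bar\rho_{k-1,c}(\Lambda_kF)=\bar\rho_{k,c}(F)$ for all Borel sets $F\subset\R^d$.

From now on the upper sign refers to $a\geq0$, where we only use levels $c\geq0$, and the lower sign to $a<0$. Let
\begin{gather*}
    z_k=\frac{p_k-\frac12a_k|x|^2}{b_k},\qquad\tilde z_k(y)=\inf_{x\in\Omega}\Big\{z_k(x)+\frac{|x-y|^2}\tau\Big\}\quad(y\in\R^d),\\
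    E_k(c)=\{x\in\Omega:\pm(z_k-c)>0\},\qquad D_k(c)=\{x\in\Omega:\tilde z_k<c<z_k\},\\
    Y_k(c)=\int_\Omega(\rho_k-\bar\rho_{k,c})_\pm=\pm\int_{E_k(c)}(\rho_k-\bar\rho_{k,c}).
\end{gather*}

\begin{proposition}[One-step dissipation]\label{prop:dissipation}
    For both signs and $1\leq k\leq n$,
    \begin{equation*}
        Y_k(c)+\bar\rho_{k,c}(D_k(c))\leq Y_{k-1}(c).
    \end{equation*}
\end{proposition}

\begin{proof}
    We have $u_k=\frac12\Lambda_k|x|^2+\tau b_kz_k$. By convexity of $u_k$, a.e. $x\in\Omega$ minimizes
    \begin{equation*}
        \xi\mapsto z_k(\xi)+\frac{\Lambda_k}{2\tau b_k}\big|\xi-\Lambda_k^{-1}T_k(x)\big|^2
    \end{equation*}
    over $\Omega$. Since $\Lambda_k\leq2b_k$, it follows that
    \begin{equation}\label{eq:HL}
        \tilde z_k(\Lambda_k^{-1}T_k(x))\geq z_k(x).
    \end{equation}
    Write $E=E_k(c)$ and $D=D_k(c)$.
    \begin{itemize}
        \item \textbf{Upper sign.} Let $F=\{\tilde z_k>c\}$. Then $T_k(E)\subset\Lambda_kF$ by \eqref{eq:HL}, and $\Omega\subset\Lambda_k\Omega$ by convexity. Hence
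        \begin{equation*}
            \rho_k(E)\leq\rho_{k-1}(\Omega\cap\Lambda_kF)\leq Y_{k-1}(c)+\bar\rho_{k,c}(\Omega\cap F).
        \end{equation*}
        We conclude because $\Omega\cap F$ and $D$ are disjoint subsets of $E$.
        \item \textbf{Lower sign.} Let $F=\Omega\cap\{\tilde z_k<c\}$. Now $T_k^{-1}(\Lambda_kF)\subset E$ by \eqref{eq:HL}, and $\Lambda_kF\subset\Omega$ by convexity. Hence
        \begin{equation*}
            \rho_k(E)\geq\rho_{k-1}(\Lambda_kF)\geq\bar\rho_{k,c}(F)-Y_{k-1}(c).
        \end{equation*}
        We conclude because $E$ and $D$ are disjoint subsets of $F$.\qedhere
    \end{itemize}
\end{proof}

The case $a=0$ contains the known fact that $\|\rho_k\|_\infty$ is nonincreasing.

\subsection{From integral to pointwise bounds}

\begin{proposition}[Two-sided De Giorgi estimate]\label{prop:DG}
    There is $N_0$ such that the following holds for either sign. If $p_0\leq\max(1,|x|^2)$, $\ell\in[0,1]$ and
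    \begin{equation*}
        \int_{\Omega\cap B_1}(\rho_0-\varrho(\ell))_\pm\leq\theta^{N_0}V(1),
    \end{equation*}
    then $\pm(p_n(0)-\ell)\leq C\theta$.
\end{proposition}

\begin{proof}
    Write $V=V(1)$.
    \begin{itemize}
        \item \textbf{Step 1: Setting.} For $a=4$ we have $Y_0(2)=0$, so Proposition \ref{prop:dissipation} gives $p_k\leq\frac52\jp x^2$ for all $k\leq n$. By \eqref{eq:displacement}, $|\nabla p_k|\leq C/\sqrt\tau$ on $\Omega\cap B_4$.

        From now on $a=\pm8$ and $c_0=\ell/b_0$. For the upper sign $\bar p_{0,c_0}\geq\ell+3|x|^2$, and for the lower sign $\bar p_{0,c_0}\leq\ell-3|x|^2$. In both cases $Y_0(c_0)\leq\theta^{N_0}V$, and $E_k(c_0)\subset B_3$ for all $k$. For the lower sign we may assume $c_0\geq2\theta$, as otherwise there is nothing to prove. Let $\mathcal I$ be the interval between $c_0$ and $c_0\pm\theta$.

        \item \textbf{Step 2: Stopping criterion.} Suppose that for some $k\leq n$ and $c\in\mathcal I$
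        \begin{equation}\label{eq:stop}
            |E_k(c)|\leq3^d(\tau\theta^2)^{d/2}V.
        \end{equation}
        If $x\in E_k(c\pm s\theta)$ and $s\theta\leq1$, the gradient bound shows that $E_k(c)$ contains $\Omega\cap B_{s\theta\sqrt\tau/C}(x)$. By \eqref{eq:doubling} and \eqref{eq:stop}, this is impossible when $s$ is a large enough constant. So $Y_k(c\pm C\theta)=0$, hence $Y_n(c\pm C\theta)=0$, which proves the proposition. We now assume that \eqref{eq:stop} never holds, and derive a contradiction.

        \item \textbf{Step 3: One stage of the iteration.} Set $j_0=0$ and
        \begin{gather*}
            H_i=2^{-i}\theta^2,\qquad c_{i+1}=c_i\pm3H_i,\\
            n_i=\lfloor2^{-i-1}n\rfloor,\qquad j_{i+1}=j_i+n_i,\qquad y_i=Y_{j_i}(c_i)/V.
        \end{gather*}
        Then $c_i\in\mathcal I$ and $j_i\leq n$. Write $H=H_i$. All pressures involved are bounded on $B_3$, and $\varrho(s+\frac34H)-\varrho(s)\geq H^{1+\sigma}/C$ for bounded $s\geq0$. Thus, for $k\geq j_i$,
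        \begin{equation}\label{eq:Cheb}
            |E_k(c_i\pm H)|\leq CH^{-1-\sigma}y_iV,\qquad Y_k(c_{i+1})\leq C|E_k(c_{i+1})|.
        \end{equation}
        Suppose $n_i\geq1$, so that $n_i\tau\geq2^{-i-3}\theta\geq H$. Let $I$ be the interval between $c_i\pm H$ and $c_i\pm2H$. Summing Proposition \ref{prop:dissipation} over $j_i<k\leq j_{i+1}$, we find one such $k$ with
        \begin{equation*}
            \int_I\bar\rho_{k,c}(D_k(c))\,dc\leq\frac{Hy_iV}{n_i}\leq\tau y_iV.
        \end{equation*}
        The set $K=\Omega\cap B_3\cap\{\bar p_{k,c_{i+1}}>0\}$ is convex and contains $E_k(c_{i+1})$. It satisfies $\theta^{d/2}V/C\leq|K|\leq3^dV$, and $\bar\rho_{k,c}\geq H^\sigma/C$ on $K$ for $c\in I$. We apply Lemma \ref{lem:iso} to $z_k,\tilde z_k$ on $K$, with the interval $I$. In its notation,
        \begin{equation*}
            f_0^d\leq\frac{Cy_i}{\theta^{d/2}H^{1+\sigma}},\qquad\int_I\frac{|D_k(c)\cap K|}{|K|}\,dc\leq\frac{C\tau y_i}{\theta^{d/2}H^\sigma},
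        \end{equation*}
        and $f_1^d\geq|E_k(c_{i+1})|/(3^dV)\geq(\tau H)^{d/2}$ because \eqref{eq:stop} fails. Moreover $y_{i+1}\leq Y_k(c_{i+1})/V\leq Cf_1^d$. As $H\leq\theta\leq\frac12$, all constants and powers of $\theta$ can be absorbed into powers of $H$. We obtain a constant $N_1$ such that
        \begin{equation}\label{eq:recursion}
            y_i\leq H_i^{N_1}\quad\Longrightarrow\quad y_{i+1}\leq H_i^{-N_1}y_i^{1+2/d}.
        \end{equation}
        We also take $N_1$ so large that the factor $CH^{-1-\sigma}$ in \eqref{eq:Cheb} is at most $H^{-N_1}$.

        \item \textbf{Step 4: Conclusion.} Let $N_0=2d(N_1+1)$ and $\theta_0\leq2^{-d}$. By \eqref{eq:recursion} and induction, $y_i\leq H_i^{d(N_1+1)}$ up to and including the first $i$ with $n_i=0$. For this $i$ we have $n+1\leq2^{i+1}$, hence $\tau\geq2^{-i-1}\theta\geq H_i$. Then \eqref{eq:Cheb} gives
        \begin{equation*}
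            |E_{j_i}(c_i\pm H_i)|\leq H_i^dV\leq(\tau\theta^2)^{d/2}V.
        \end{equation*}
        So \eqref{eq:stop} holds, a contradiction.\qedhere
    \end{itemize}
\end{proof}

\section{Local bounds and integral error}\label{sec:bounds}

We return to $\rho_0=\mu\in\Mc$. We first prove the counterpart for the scheme of the main estimate of \cite{BCP}.

\begin{proposition}[Local smoothing]\label{prop:BCP}
    There is $s_0>0$ such that, if $\|\mu\|_*\leq M^\sigma$ and $0<Mt_k\leq s_0$, then
    \begin{equation*}
        p_k\leq CM(Mt_k)^{2\beta-1}\jp x^2,\qquad\|\rho_k\|_*\leq CM^\sigma.
    \end{equation*}
\end{proposition}

\begin{proof}
    By scaling, $M=1$. We choose below a small $\theta$, then a large $A$, then a small $s_0$. Set $A_k=At_k^{2\beta-1}$. Let $R\geq1$ be the least number such that
    \begin{equation*}
        p_k\leq A_k\max(R,|x|)^2\quad\text{in }\Omega,\text{ whenever }0<t_k\leq s_0.
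    \end{equation*}
    It exists since finitely many bounded functions are involved. We claim that $p_k\leq\frac12A_kR^2$ on $\Omega\cap B_R$, which forces $R=1$ by minimality.

    To prove the claim we work at scale $R$, that is, we take $R=1$. We have $\sum\tau A_k\leq As_0^{2\beta}/(2\beta)\leq\eta_0$ for small $s_0$, so \eqref{eq:mass} and \eqref{eq:tail} give $\rho_j(B_2)\leq CV(1)$ for $t_j\leq s_0$. Fix $x_0\in\Omega\cap B_1$ and $k$. Let $j=\lceil k/2\rceil$ and $n=k-j$, so that $t_k/2\leq(n+1)\tau\leq t_k$ and
    \begin{equation*}
        p_j(x)\leq8A_k\max(1,|x-x_0|^2).
    \end{equation*}
    We apply \eqref{eq:scaling} at $x_0$ with $M'=8A_k$ and $r^2=M'(n+1)\tau/\theta$; note that $r\leq1$ for small $s_0$. Then $(n+1)\hat\tau=\theta$ and $\hat p_j\leq\max(1,|\xi|^2)$. The mean of $\hat\rho_j$ on $\hat\Omega\cap B_1$ is at most
    \begin{equation*}
        C(M')^{-\sigma}r^{-d}\leq CA_k^{-\sigma-d/2}t_k^{-d/2}=CA^{-\sigma-d/2},
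    \end{equation*}
    because $(1-2\beta)(\sigma+\frac d2)=\frac d2$. For large $A$ this is below $\theta^{N_0}$. Proposition \ref{prop:DG} with $\ell=0$ gives $p_k(x_0)\leq8C\theta A_k$, and the claim follows for small $\theta$.

    This proves the first bound. The second follows from \eqref{eq:mass} at every scale $r\geq1$.
\end{proof}

\begin{proposition}[Integral error]\label{prop:error}
    Let $\mu$ be concentrated on $B_1$, with mass at most $C_0V(1)$, and let $s_1>0$. There is $C=C(d,m,C_0,s_1)$ such that $\|P(\cdot,t)\|_\infty\leq C$ for $t\geq s_1$, and
    \begin{equation*}
        \int_\Omega|\rho_k-S_{t_k}[\mu]|^{m+1}\leq C\tau^\beta V(1)\qquad\text{if }t_k\geq s_1\text{ and }\tau\leq1/C.
    \end{equation*}
\end{proposition}

\begin{proof}
    Write $V=V(1)$. If $x_0\in\Omega$, $r\geq1$ and $B_r(x_0)$ meets $B_1$, then $|\Omega\cap B_r(x_0)|\geq3^{-d}V$. So Proposition \ref{prop:BCP} applies with any $x_0$ as origin. As $\|p_k\|_\infty$ is nonincreasing, we get
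    \begin{equation*}
        \|p_k\|_\infty\leq C\min(t_k,1)^{2\beta-1},\qquad\En[\rho_k]=\frac1m\int p_k\rho_k\leq C\min(t_k,1)^{2\beta-1}V.
    \end{equation*}
    Letting $\tau\to0$ gives the bound on $P$. By \eqref{eq:displacement}, $W_2^2(\rho_1,\mu)\leq C\tau^{2\beta}V$. Using \eqref{eq:AGS} with $\nu=\rho_1$, and the contraction property,
    \begin{align*}
        W_2(\rho_k,S_{t_k}[\mu])&\leq W_2(\rho_k,S_{t_{k-1}}[\rho_1])+W_2(\rho_1,S_\tau[\rho_1])+W_2(\rho_1,\mu)\\
        &\leq C\tau^\beta V^{1/2}.
    \end{align*}
    Since the step lengths are nonincreasing, \eqref{eq:energy} with $j=\lceil k/2\rceil$ gives
    \begin{equation*}
        \int\rho_k|\nabla p_k|^2=\tau^{-2}W_2^2(\rho_k,\rho_{k-1})\leq CV\qquad(t_k\geq s_1).
    \end{equation*}
    Thus $\|\nabla\rho_k^m\|_{L^2}^2\leq CV$. The same bound holds for $S_{t_k}[\mu]$, by refining the step and using Rellich's theorem locally. We conclude by \eqref{eq:Loeper} with $f=\rho_k^m-S_{t_k}[\mu]^m$, since $(a-b)(a^m-b^m)\geq|a-b|^{m+1}$ for $a,b\geq0$.
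\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

\subsection{Localization}

The error in Proposition \ref{prop:error} is governed by the total mass. We now replace it by the part of the mass which is felt at the origin. Let $\mu^R$ be the restriction of $\mu$ to $B_R$, let $\rho_k^R$ be its iterates, and let $P^R$ be the pressure of $S_t[\mu^R]$.

\begin{proposition}[Local pointwise error]\label{prop:key}
    There are $N,N',h_0>0$ with the following property. Let $0<h\leq h_0$, $L=h^{-N}$ and $\tau=1/n\leq h^{N'}$. Suppose that $\mu\in\Mc$ and $r_0>0$ satisfy
    \begin{equation}\label{eq:hyp}
        P^{Lr}(0,1+h)\leq r^2\qquad\text{for all }r\geq r_0.
    \end{equation}
    Then
    \begin{equation}\label{eq:key}
        (1-Ch)P(0,1-h)-Chr_0^2\ \leq\ p_n(0)\ \leq\ (1+Ch)P(0,1+h)+Chr_0^2.
    \end{equation}
\end{proposition}

\begin{proof}
    By scaling, $r_0=1$. The constants below do not depend on $N$ or $N'$. We choose $N$ large, then $N'$ large, and $h_0$ small.
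    \begin{itemize}
        \item \textbf{Step 1: First bounds.} Lemma \ref{lem:Harnack} applied to each $\mu^{Lr}$ gives $\|\mu\|_*\leq C_0$. By Proposition \ref{prop:BCP} there is a constant $s_1\in(0,\frac12]$ such that $p_k\leq Ct_k^{2\beta-1}\jp x^2$ and $\|\rho_k\|_*\leq C$ for $0<t_k\leq s_1$.

        Let $w_k=(1+h-t_k)^{-1}\in[\frac12,\frac1h]$. By \eqref{eq:Harnack} and \eqref{eq:hyp}, $P^{Lr}(\cdot,t_k)\leq Cw_kr^2$ on $\Omega\cap B_r$ when $s_1\leq t_k\leq1$. So for these $k$ and all $r\geq1$,
        \begin{equation}\label{eq:truncated}
            \int_{B_r}S_{t_k}[\mu^{Lr}]\leq C_1w_k^\sigma\,r^{2\sigma}V(r).
        \end{equation}
        For the same $k$ and $r$, Proposition \ref{prop:error} at scale $Lr$ and H\"older's inequality give, for large $N'$,
        \begin{equation}\label{eq:inner}
            \int_{B_r}|\rho_k^{Lr}-S_{t_k}[\mu^{Lr}]|\leq C\tau^{\frac\beta{m+1}}(Lr)^{2\sigma}V(Lr)\leq\frac1L\,r^{2\sigma}V(r).
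        \end{equation}

        \item \textbf{Step 2: Induction on all scales at once.} We claim that
        \begin{equation}\label{eq:induction}
            \|\rho_k\|_*\leq2C_1w_k^\sigma\qquad(0\leq k\leq n).
        \end{equation}
        After enlarging $C_1$, this holds for $t_k\leq s_1$, and $C_1w_k^\sigma\geq1$ for all $k$. Let $t_k>s_1$, and assume \eqref{eq:induction} for all smaller indices.

        For each $i\leq k$ with $t_i>s_1$, pick $j<i$ with $\varepsilon\leq w_i(t_i-t_j)\leq2\varepsilon$, where $\varepsilon$ is a small constant. Since $w_j\leq w_i$, Proposition \ref{prop: BCP} restarted from $\rho_j$, with $M=(2C_1)^{1/\sigma}w_i$, gives $p_i\leq Cw_i\jp x^2$. Hence
        \begin{equation}\label{eq:growth}
            p_i\leq A_i\jp x^2,\qquad A_i=C(t_i^{2\beta-1}+w_i)\qquad(1\leq i\leq k).
        \end{equation}
        Here $\sum\tau A_i\leq C\log(1/h)$ and $\tau A_i\leq C\tau^{2\beta}/h\leq1/L$. We apply \eqref{eq:difference} and \eqref{eq:tail} at scale $r\geq1$, with $\mu'=\mu^{Lr}$. For a constant $C_2$, this yields
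        \begin{equation}\label{eq:outer}
            0\leq\int_{B_r}(\rho_k-\rho_k^{Lr})\leq\frac{h^{-C_2}}L\,r^{2\sigma}V(r).
        \end{equation}
        If $N\geq C_2+1$, adding \eqref{eq:truncated}, \eqref{eq:inner} and \eqref{eq:outer} proves \eqref{eq:induction} for $k$.

        \item \textbf{Step 3: Local integral error.} Steps 1 and 2 also apply with step $\tau/i$, for any integer $i\geq1$. Letting $i\to\infty$, we see that \eqref{eq:growth} and \eqref{eq:outer} hold for the exact flow as well. Together with \eqref{eq:inner} for $r=1$, this gives, for $\frac12\leq t_k\leq1$,
        \begin{equation}\label{eq:L1}
            \int_{B_1}|\rho_k-S_{t_k}[\mu]|\leq3h^{N-C_2}V(1).
        \end{equation}
        For these $k$, both $p_k$ and $P(\cdot,t_k)$ are at most $M\max(1,|x|^2)$, where now $M=C/h\geq1$.

        \item \textbf{Step 4: Pointwise error.} Choose $j$ such that $\theta:=(n-j+1)M\tau/h^2$ lies in $[h^2/2,h^2]$. Then $1-t_j\leq h/2$. By \eqref{eq:Harnack}, $\ell_-\leq P(\cdot,t_j)\leq\ell_+$ on $\Omega\cap B_h$, where
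        \begin{equation*}
            \ell_\pm=(1\pm Ch)P(0,1\pm h)\pm h.
        \end{equation*}
        By \eqref{eq:L1}, the mean of $(\rho_j-\varrho(\ell_\pm))_\pm$ over $\Omega\cap B_h$ is at most $3h^{N-C_2-d}$, which is below $\theta^{N_0}$ for large $N$. We rescale by \eqref{eq:scaling} with this $M$ and $r=h$. If $\ell_\pm\in[0,M]$, Proposition \ref{prop:DG} gives
        \begin{equation*}
            \pm(p_n(0)-\ell_\pm)\leq CM\theta\leq Ch.
        \end{equation*}
        The only other cases are $\ell_+>M$ and $\ell_-<0$, in which this is trivial.\qedhere
    \end{itemize}
\end{proof}

\subsection{Removing the additive error}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Since $Q_\tau$ and $S_t$ are continuous for $W_2$, it is enough to treat $\mu\in\Mc$, of arbitrary mass. By \eqref{eq:scaling} we may assume $\tau=1/k$, and prove \eqref{eq:main} at the origin. With $N,N'$ from Proposition \ref{prop:key}, let
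    \begin{equation*}
        \gamma=\frac1{N'(1+2N)},\qquad h=k^{-\gamma},\qquad L=h^{-N},\qquad h'=h/L^2.
    \end{equation*}
    Then $\tau=(h')^{N'}$, so for $k\geq k_0$ that proposition can be used with either $h$ or $h'$. Define
    \begin{equation*}
        r_*=\sup\{r>0:\ P^{Lr}(0,1+h)>r^2\},
    \end{equation*}
    with $r_*=0$ if the set is empty. By comparison, $r_*^2\leq P(0,1+h)$. Condition \eqref{eq:hyp} holds for every $r_0>r_*$, and so \eqref{eq:key} holds with $r_0=r_*$.
    \begin{itemize}
        \item \textbf{Upper bound.} We obtain at once
        \begin{equation}\label{eq:upper}
            p_k(0)\leq(1+Ch)P(0,1+h).
        \end{equation}

        \item \textbf{Lower bound.} Let $\kappa^{m-1}=(1+h)/(1-h')$, and write $p_k[\nu]$ for the pressure of $Q_\tau^k[\nu]$. We claim that
        \begin{equation}\label{eq:lower}
            p_k[\kappa\mu](0)\geq(1-Ch)P(0,1-h).
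        \end{equation}
        If $r_*^2\leq4P(0,1-h)$, this follows from \eqref{eq:key} and comparison. Otherwise there is $r>r_*/\sqrt2$ such that
        \begin{equation*}
            P^{Lr}(0,1+h)>r^2>2P(0,1-h).
        \end{equation*}
        Let $\nu=\kappa\mu^{Lr}$, and let $P_\nu$ be the pressure of $S_t[\nu]$. By \eqref{eq:amplitude}, $P_\nu(0,1-h')>r^2$. Since $Lr>r_*$, we have $P^{L^2r}(0,1+h)\leq(Lr)^2$, so Lemma \ref{lem:Harnack} bounds the mass of $\nu$ by $C(Lr)^{2\sigma}V(Lr)$. By Proposition \ref{prop:error} at scale $Lr$, $P_\nu(0,1+h')\leq CL^2r^2$. The same bound holds for all restrictions of $\nu$. Thus Proposition \ref{prop:key} applies to $\nu$, with $h'$ in place of $h$ and $r_0^2=CL^2r^2$. It gives
        \begin{equation*}
            p_k[\kappa\mu](0)\geq p_k[\nu](0)\geq(1-Ch')r^2-Ch'L^2r^2\geq r^2/2\geq P(0,1-h).
        \end{equation*}

        \item \textbf{Conclusion.} By \eqref{eq:amplitude}, the pressure of $S_1[\lambda\mu]$ at the origin is $\vartheta P(0,\vartheta)$, with $\vartheta=\lambda^{m-1}$. By \eqref{eq:Harnack}, $t^{1-2\beta}P(0,t)$ is nondecreasing. So for $\vartheta\geq1/(1-h)$,
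        \begin{equation*}
            \vartheta P(0,\vartheta)\geq\vartheta^{2\beta}P(0,1+h),\qquad\vartheta^{-1}P(0,\vartheta^{-1})\leq\vartheta^{-2\beta}P(0,1-h).
        \end{equation*}
        Taking $\lambda=1+C'h$ with $C'$ large, \eqref{eq:upper} and \eqref{eq:lower} give $Q_\tau^k[\mu]\leq S_1[\lambda\mu]$ and $S_1[\mu/\lambda]\leq Q_\tau^k[\kappa\mu]$ at the origin. We apply the second inequality to $\mu/\kappa$. As $\lambda\kappa\leq1+Ck^{-\gamma}$, the theorem follows.\qedhere
    \end{itemize}
\end{proof}

\subsection{Consequences and obstruction on the rate}

\begin{proof}[Proof of Corollary \ref{cor:main}]
    By \eqref{eq:amplitude}, the theorem can be written as
    \begin{equation}\label{eq:pressure}
        \vartheta_k^{-1}P(\cdot,t_k/\vartheta_k)\leq p_k\leq\vartheta_kP(\cdot,\vartheta_kt_k).
    \end{equation}
    This gives (1), and also (3) by \eqref{eq:Harnack}. Both $\rho_k$ and $S_{t_k}[\mu]$ lie between the two bounds in \eqref{eq:main}, whose masses differ by $\lambda_k-1/\lambda_k$; this is (2).

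    In $\R^d$, the Dirac mass maximizes $\|S_t[\cdot]\|_{L^q}$ among data of given mass \cite[Chapter 2]{Vaz2}, and $\|S_t[\delta_0]\|_{L^q}$ is nonincreasing in $t$. With \eqref{eq:amplitude} this gives (4). For (5) we take $t_k=1$ by the mass-preserving scaling. Then $P$ is bounded and H\"older continuous for times bounded away from $0$, with constants independent of $\mu$ \cite{CF,Vaz}. So \eqref{eq:pressure} gives the first bound. The second follows from it, from \eqref{eq:AB}, and from $\|\Delta\zeta_r\|_{L^1}\leq Cr^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
    The quadratic form $\Phi(x)=x_1^2-x_2^2$ is harmonic, so $\int\Phi\,S_t[\mu]$ is constant in time for $\mu\in\Mc$. For the scheme, expanding $\Phi(x+\nabla p_k)$ and using $\int\nabla\Phi\cdot\nabla\rho_k^m=0$ gives
    \begin{equation*}
        \int\Phi\,d(\rho_{k-1}-\rho_k)=\int\Phi(\nabla p_k)\rho_k.
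    \end{equation*}
    The right-hand side is bounded in absolute value by $W_2^2(\rho_k,\rho_{k-1})$, which is summable by \eqref{eq:energy}. So $\int\Phi\rho_k$ has a limit $\Phi_\infty(\mu)$, and clearly $\Phi_\infty(Q_1[\mu])=\Phi_\infty(\mu)$.

    Let $\nu=\frac12(\delta_{\varepsilon e_1}+\delta_{-\varepsilon e_1})$ and $\rho=Q_1[\nu]$. By \eqref{eq:optimality} and symmetry, the pressure is $p=[c+\varepsilon|x_1|-\frac12|x|^2]_+$, with $c>0$ if $\varepsilon$ is small. Integrating by parts,
    \begin{equation*}
        \int\Phi(\nabla p)\rho=\int(\partial_1p\,\partial_1\rho^m-\partial_2p\,\partial_2\rho^m)=-2\varepsilon\int_{\{x_1=0\}}\rho^m\,d\mathcal H^{d-1}\neq0.
    \end{equation*}
    Thus $\nu$ and $\rho$ have the same $\Phi_\infty$ but different moments. One of them, which we call $\mu$, satisfies $\Phi_\infty(\mu)\neq\int\Phi\,d\mu$. For large $t$, the support of $S_t[\mu]$ lies in a ball of radius $Ct^\beta$ \cite{Vaz}. By Corollary \ref{cor:main}(1), the support of $\rho_k$ lies in a ball of radius $Ck^\beta$ for large $k$. Therefore
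    \begin{equation*}
        0<\lim_k\Big|\int\Phi\,(\rho_k-S_k[\mu])\Big|\leq C\liminf_kk^{2\beta}\|\rho_k-S_k[\mu]\|_{L^1}.
    \end{equation*}
    Comparing with Corollary \ref{cor:main}(2) gives $\gamma\leq2\beta$.
\end{proof}

\end{document}
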